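# Two provers and one-byte answers suffice for verifying quantum computation in one round

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known one-round games for the Local Hamiltonian problem with efficient provers either use more than two provers or have answers of polynomial length. We give a game with two provers, questions of logarithmic length and answers of eight bits. The honest provers run in polynomial time on one copy of a low-energy state, soundness holds against unbounded entangled provers, and the completeness-soundness gap is inverse polynomial. This answers Grilo's question on the answer size of two-prover games in the inverse-polynomial gap regime. It is the only regime in which QMA is known to have efficient provers with constant-size answers, for any constant number of provers.

## 1 Introduction

A classical client can verify a quantum computation by questioning entangled servers that do not communicate [RUV13]. One round is enough if the computation is first encoded in the ground energy of a Hamiltonian [FH15]. This reduces the task to finding a non-local game for the Local Hamiltonian problem whose honest provers are efficient, given a low-energy state.

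For NP, the clause-variable game does this with two provers, logarithmic questions and constant-size answers. It relies on both provers holding the same witness, and no-cloning prevents a direct quantum analogue [AAV13, Section 5.4].

Fitzsimons and Vidick [FV15] avoided this obstacle by sharing the witness among five provers with an error-correcting code. Ji [Ji16] made the answers classical and used four provers. Natarajan and Vidick [NV17] obtained, with seven provers, a gap that depends only on the promise gap of the Hamiltonian. These games need a code that corrects the erasure of any one share, and no such code has two shares.

Grilo [Gri17] reached two provers by having one of them teleport the witness to the other. The verifier must then read the teleportation keys of every qubit, and Grilo asked whether the answers can be shortened to constant size. Later versions of his game [MNZ24, BLM26] keep the long answers, and obtain succinctness only after a cryptographic compilation. Two-prover games with polylogarithmic messages exist even for RE [NZ23], but their provers are not known to be efficient for QMA or BQP [NN24].

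In this work we show that two efficient provers and constant-size answers can be achieved together.

### 1.1 Our contributions

**A two-prover game with constant-size answers.** Consider an XZ Hamiltonian with $m$ terms on $n$ qubits and promise gap $\delta$. We construct a one-round game with questions of $\log_2(mn)+O(1)$ bits, answers of 8 bits and gap $\Omega(\delta^2/(m^2n^4))$. On QMA-hard instances it compares with earlier games as follows.

| Game | Provers | Questions | Answers | Gap |
|---|---|---|---|---|
| [FV15] | 5 | $O(\log n)$ | $O(1)$ qubits | $1/\mathrm{poly}$ |
| [Ji16] | 4 | $O(\log n)$ | $O(1)$ | $1/\mathrm{poly}$ |
| [NV17] | 7 | poly | $O(1)$ | $1/\mathrm{poly}$ |
| [Gri17] | 2 | poly | poly | $1/\mathrm{poly}$ |
| [MNZ24], as presented in [BLM26] | 2 | poly | poly | constant |
| This work | 2 | $O(\log n)$ | 8 bits | $1/\mathrm{poly}$ |

The table lists [NV17] and [Gri17] before gap amplification. The constant gaps stated there come from a tensor-power amplification of the Hamiltonian. Natarajan and Nirkhe [NN24] showed that this procedure can increase the 1-norm of the Pauli coefficients exponentially, which cancels the gain in a game that samples one Pauli term.

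The game combines an energy measurement with two new tests.

**Handing over the witness.** The provers share a history state of the process in which Alice passes the witness to Bob one qubit at a time. A verifier who receives four qubits from each prover can check one step of this process. We show that Bob's answers for the $n$ steps compose into a single $n$-qubit state.

History states come from [KSV02], and were applied to interactive protocols in [Ji17]. Extracting the witness qubit by qubit follows [FV15]. The relation we check between consecutive steps resembles the canonical form of a matrix product state.

**Reading quantum answers classically.** Earlier ways of removing a trusted quantum measurement add two parties [RUV13, BSCA18]. We add none. For each question, the shared state contains a branch in which the quantum answer already sits with the other prover. Interference between this branch and the original one forces all the reported outcomes to come from measurements of one quantum answer. To analyze the interference we certify a trine measurement through outcomes that never occur, an idea of Acín, Pironio, Vértesi and Wittek [APVW16].

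**Limitations.** We do not obtain a constant gap. Together with our other parameters, that would prove the games version of the quantum PCP conjecture [NN24]. Our gap depends on $n$ and $m$ even when $\delta$ is constant, unlike those of [NV17, Gri17]. As in the code-based games, and unlike in [Gri17], the provers' shared state depends on the witness and is prepared jointly before the game.

### Organization

Section 2 fixes notation and recalls standard facts. Section 3 presents the game and its analysis. Appendix A proves the self-testing statement that we use.

## 2 Preliminaries

### 2.1 Notation

Hilbert spaces are finite-dimensional, and vectors need not be normalized. We omit tensor products with the identity, so Alice's maps commute with Bob's. We write $[n]=\{1,\dots,n\}$ and $|A|=(A^\dagger A)^{1/2}$, and $\lambda_0(H)$ denotes the least eigenvalue of $H$.

We write $\phi\approx_\varepsilon\phi'$ if $\|\phi-\phi'\|=O(\varepsilon)$, and drop the subscript when it is clear. All implicit constants are universal.

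### 2.2 Non-local games and self-testing

A strategy for a two-prover game consists of a unit vector $\Psi\in\mathcal H_A\otimes\mathcal H_B$ and a projective measurement for each question. The supremum of the acceptance probability in a game $G$ is $\omega^*(G)$.

Let $\mathcal P_k=\{\pm X^aZ^b: a,b\in\{0,1\}^k,\ a\cdot b\text{ even}\}$. A *stabilizer basis* is the real orthonormal eigenbasis of $k$ independent commuting elements of $\mathcal P_k$. Its elements are *stabilizer vectors*. We fix their signs arbitrarily, and the verifier ignores signs when comparing vectors. We use three standard facts.

- Any commuting subset of $\mathcal P_k$ is diagonal in some stabilizer basis.
- For distinct strings $a,b$, the vectors $|a\rangle$ and $(|a\rangle\pm|b\rangle)/\sqrt2$ are stabilizer vectors.
- Stabilizer vectors are closed under tensor products and Hadamard gates.

Let $\mathcal K=\mathbb C^{16}\otimes\mathbb C^4$, and let $\Phi=\frac18\sum_k|k\rangle|k\rangle\in\mathcal K\otimes\mathcal K$ be six EPR pairs. The next lemma is a routine extension of the rigidity of the Magic Square game [WBMS16]. It is proved in Appendix A.

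**Lemma 1.** *Suppose that for each stabilizer basis $\mathcal S$ of $\mathcal K$ the provers have projective measurements $\{A^{\mathcal S}_s\}_{s\in\mathcal S}$ and $\{B^{\mathcal S}_s\}_{s\in\mathcal S}$, and that $A^{\mathcal S}_sB^{\mathcal S'}_{s'}\Psi\approx_\varepsilon0$ whenever $s\perp s'$. Then there is an isometry $W_A:\mathcal H_A\to\mathcal K\otimes\mathcal H_A$, depending only on these measurements, such that*
$$W_AA_s^{\mathcal S}\Psi\approx_\varepsilon |s\rangle\langle s|\,W_A\Psi\qquad\text{for all }\mathcal S\text{ and }s\in\mathcal S.$$
*The same holds for Bob.*

As an intermediate model, we let the provers answer with four qubits.

**Definition 2.** Let $\mathcal X$ and $\mathcal Y$ be disjoint sets of questions, *owned* by Alice and Bob respectively. A *quantum-answer strategy* consists of a vector $\xi\in\mathcal H_A\otimes\mathcal H_B$ and isometries
$$V_x:\mathcal H_A\to\mathbb C^{16}\otimes\mathcal H'_A\quad(x\in\mathcal X),\qquad V_y:\mathcal H_B\to\mathbb C^{16}\otimes\mathcal H'_B\quad(y\in\mathcal Y).$$
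For $u\in\mathbb R^{16}$ we write $V_z(u)=(\langle u|\otimes I)V_z$.

By enlarging the spaces and extending the isometries, we can always take $\mathcal H'_A=\mathcal H_A$ and $\mathcal H'_B=\mathcal H_B$.

### 2.3 Local Hamiltonian problem

An *XZ Hamiltonian* on $n$ qubits has the form
$$H=\frac1m\sum_{l\in[m]}\gamma_lH_l,\qquad H_l=\sigma_{l,1}\otimes\cdots\otimes\sigma_{l,n},$$
with $\gamma_l\in[-1,1]$ and $\sigma_{l,t}\in\{I,X,Z\}$. We need no bound on the locality of the terms. Given $-1\le\alpha<\beta\le1$, the problem is to distinguish $\lambda_0(H)\le\alpha$ from $\lambda_0(H)\ge\beta$. We set $\Pi_{l,w}=(I+(-1)^wH_l)/2$ for $w\in\{0,1\}$.

The circuit-to-Hamiltonian construction gives the following.

**Lemma 3** ([KSV02], [Ji16, Lemma 22], [FH15]). *Every problem in QMA reduces in polynomial time to this problem, with $\beta-\alpha\ge1/\mathrm{poly}(n)$. On yes-instances, a state of energy at most $\alpha$ can be prepared in quantum polynomial time from polynomially many copies of a witness. For problems in BQP no witness is needed.*

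## 3 One-round two-prover game with constant-size answers

We first describe the two tests and then combine them into the game $G(H)$.

**The Readout Test.** Define unit vectors in $\mathbb R^4$ by
$$r_0=\frac{|0\rangle-|1\rangle}{\sqrt2},\qquad r_1=\frac{|1\rangle-|2\rangle}{\sqrt2},\qquad r_2=\frac{|2\rangle-|0\rangle}{\sqrt2}.$$
They sum to zero and have pairwise inner products $-1/2$. For $u\in\mathbb R^{16}$, let $[u,j]=u\otimes r_j\in\mathcal K$. An integer $i\in\{0,\dots,15\}$ in place of $u$ stands for $|i\rangle$. If $u$ is a stabilizer vector, so is $[u,j]$.

There are three types of questions.

- $\mathrm{Check}(z,\mathcal S)$, where $z\in\mathcal X\cup\mathcal Y\cup\{\star\}$ and $\mathcal S$ is a stabilizer basis of $\mathcal K$. The answer is $(c,s)$, with $c\in\{\star,z,\circ\}$ and $s\in\mathcal S$.
- $\mathrm{Read}(z,\mathcal B)$, sent to the owner of $z$, where $\mathcal B$ is a stabilizer basis of $\mathbb C^{16}$. The answer is $(u,j)\in\mathcal B\times\{0,1,2\}$ or $\bot$.
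- $\mathrm{Probe}(z)$, sent to the prover who does not own $z$. The answer is $j\in\{0,1,2\}$ or $\bot$.

> **Figure 1: the Readout Test $\mathrm{RT}(x,y)$.** The verifier chooses uniformly among the following pairs of questions, where $z\in\{x,y\}$ and the bases are arbitrary. She accepts unless a rule tells her to reject.
>
> **(R1)** $\mathrm{Check}(z_1,\mathcal S_1)$ and $\mathrm{Check}(z_2,\mathcal S_2)$, with $z_1,z_2\in\{\star,z\}$. Reject if $s_1\perp s_2$, if exactly one of $c_1,c_2$ is $\star$, or if $z_1=z_2$ and $c_1\ne c_2$.
>
> **(R2)** $\mathrm{Read}(z,\mathcal B)$ and $\mathrm{Check}(z,\mathcal S)$.
> - Reject the answer $(u,j)$ if $c=\circ$, if $c=z$ and $s\perp[u,j]$, or if $c=\star$ and $s\perp[0,0]$.
> - Reject the answer $\bot$ if $c=\star$ and $s=[0,0]$, or if $c=z$ and $s=[u,j]$ for some $u\in\mathcal B$ and some $j$.
>
> **(R3)** $\mathrm{Probe}(z)$ and $\mathrm{Check}(z,\mathcal S)$.
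> - Reject the answer $j$ if $c=\circ$, or if $c=\star$ and $s\perp[0,j]$.
> - Reject the answer $\bot$ if $c=\star$ and $s=[0,j]$ for some $j$.
>
> **(R4)** $\mathrm{Read}(z,\mathcal B)$ and $\mathrm{Probe}(z)$. Reject if the answers are $(u,j)$ and $j$, with the same $j$.
>
> **(R5)** $\mathrm{Check}(x,\mathcal S)$ to Alice and $\mathrm{Read}(y,\mathcal B)$ to Bob. Reject if $c=x$ and Bob's answer is not $\bot$.

The number of question pairs in this test is a universal constant.

On questions $\mathrm{Read}(x,\mathcal B)$ and $\mathrm{Read}(y,\mathcal B')$, we say that the provers *report* $(u,u')$ if they answer $(u,j)$ and $(u',j')$ for some $j,j'$. We denote the probability of this event by $q_{x,y}^{\mathcal B,\mathcal B'}(u,u')$.

**The Handover Test.** Consider the directed graph on the $N=(m+1)(n+1)$ vertices $(l,t)$, where $0\le l\le m$ and $0\le t\le n$. Its edges are
$$y_t:(0,t-1)\to(0,t)\quad(t\in[n]),\qquad y_{l,t}:(0,t)\to(l,t)\quad(l\in[m],\ 0\le t\le n).$$
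At $(0,t)$, Bob is meant to hold the first $t$ qubits of the witness. At $(l,t)$ he also holds a coherent record of the eigenvalue of $\sigma_{l,t+1}\otimes\cdots\otimes\sigma_{l,n}$. The record is updated by the involution
$$C_{l,t}=\frac{I+\sigma_{l,t}}2\otimes I+\frac{I-\sigma_{l,t}}2\otimes X,$$
which acts on qubit $t$ and the record qubit.

Let $\mathcal Y$ be the set of edges and let $\mathcal X=\{x_{l,t}:l\in[m],t\in[n]\}$. We call the edges $y_t$, $y_{l,t}$ and $y_{l,t-1}$ *adjacent* to $x_{l,t}$.

Some four-bit strings *name* a vertex. On $x_{l,t}$, for $v,w\in\{0,1\}$, the strings
$$00vw,\qquad 010w,\qquad 10v0,\qquad 1100$$
name $(0,t-1)$, $(0,t)$, $(l,t-1)$ and $(l,t)$ respectively. On an edge, $\tau=|0000\rangle$ names its tail and $h_w=|1w00\rangle$ names its head. All other strings name nothing.

For $x=x_{l,t}$ and an adjacent edge $y$, the following pairs of vectors are *forbidden*.

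**(F1)** Pairs of strings in which one names an endpoint of $y$ and the other does not name that endpoint.

**(F2)** The pairs $\big((u^-+u^+)/\sqrt2,\ (\tau-h)/\sqrt2\big)$ given by the table below, for $v,w\in\{0,1\}$. Here $|\tilde v\rangle$ is the Hadamard transform of $|v\rangle$ if $\sigma_{l,t}=X$, and is $|v\rangle$ otherwise.

| $y$ | $u^-$ | $u^+$ | $h$ |
|---|---|---|---|
| $y_t$ | $\lvert 00vw\rangle$ | $\lvert 010w\rangle$ | $h_v$ |
| $y_{l,t}$ | $\lvert 010w\rangle$ | $\lvert 1100\rangle$ | $h_w$ |
| $y_{l,t-1}$ | $\lvert 00\rangle\, C_{l,t}\lvert\tilde v\rangle\lvert w\rangle$ | $\lvert 10\rangle\lvert\tilde v\rangle\lvert 0\rangle$ | $h_w$ |

**(F3)** If $t=n$, the pairs of strings whose first member is $0101$.

All these vectors are stabilizer vectors. For the last row of the table, this holds because $C_{l,t}|\tilde v\rangle|w\rangle=|\tilde v\rangle|w'\rangle$ for some bit $w'$.

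**The game.** Put $\delta=\beta-\alpha$ and $\mu=(\alpha+\beta)/2$. The parameter $p$ is chosen in the proof of Theorem 6.

> **Figure 2: the game $G(H)$.** The verifier performs (A) with probability $1-p$ and (B) with probability $p$.
>
> **(A)** Choose a uniformly random adjacent pair $(x,y)$, and perform one of the following with equal probability.
> 1. Readout Test: run $\mathrm{RT}(x,y)$.
> 2. Handover Test: send $\mathrm{Read}(x,\mathcal B)$ and $\mathrm{Read}(y,\mathcal B')$ for independent uniform bases. Reject if and only if the provers report a forbidden pair.
>
> **(B)** Energy Test. Choose $l\in[m]$ uniformly, and send the Read questions for $x_{l,1}$ and $y_{l,0}$ with the computational basis. If the provers report $(u,h_w)$ for some $u$ and $w$, accept with probability $\frac12+\frac14\big(\mu-(-1)^w\gamma_l\big)$. Otherwise accept with probability $\frac12$.

The analysis rests on two lemmas, one for each test. Let $M=1+16(|\mathcal X|+|\mathcal Y|)$.

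**Lemma 4 (Readout).**

*(a) For every quantum-answer strategy with $\|\xi\|=1$, there is a strategy that passes every $\mathrm{RT}(x,y)$ with certainty and satisfies*
$$q_{x,y}^{\mathcal B,\mathcal B'}(u,u')=\frac{\|V_x(u)V_y(u')\xi\|^2}{64M}.$$
*It uses one copy of $\xi$, and it is efficient if the original strategy is.*

*(b) Let a strategy fail $\mathrm{RT}(x,y)$ with probability $\varepsilon_{xy}^2$. There is a single quantum-answer strategy such that, for all $x,y,\mathcal B,\mathcal B',u,u'$,*
$$\Big|\,8\sqrt{q_{x,y}^{\mathcal B,\mathcal B'}(u,u')}-\|V_x(u)V_y(u')\xi\|\,\Big|=O(\varepsilon_{xy}).$$

**Lemma 5 (Handover).**

*(a) For every $n$-qubit state $\psi$, there is an efficient quantum-answer strategy with $\|\xi\|=1$, using one copy of $\psi$, such that $V_x(u)V_y(u')\xi=0$ for all forbidden pairs and*
$$\|V_{y_{l,0}}(h_w)\xi\|^2=\|\Pi_{l,w}\psi\|^2/N .$$

*(b) Suppose that a quantum-answer strategy satisfies $V_{x_{l,t}}(u)V_y(u')\xi\approx_{\varepsilon_{l,t}}0$ for all $l,t$, all adjacent $y$ and all forbidden $(u,u')$. Then there is a vector $\Xi\in(\mathbb C^2)^{\otimes n}\otimes\mathcal H_A\otimes\mathcal H_B$ such that, for all $l$ and $w$,*
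$$\Big|\,\|V_{y_{l,0}}(h_w)\xi\|-\|\Pi_{l,w}\Xi\|\,\Big|=O\Big(\sum_{t\in[n]}\varepsilon_{l,t}\Big).$$

The lemmas are proved in Sections 3.1 and 3.2. We first derive the main theorem from them.

**Theorem 6.** *Let $H$ be an XZ Hamiltonian with $m$ terms on $n$ qubits, and let $-1\le\alpha<\beta\le1$. There are $\Delta=\Omega\big((\beta-\alpha)^2/(m^2n^4)\big)$ and a one-round two-prover game, with a classical polynomial-time verifier, such that:*

- *if $\lambda_0(H)\le\alpha$, some strategy is accepted with probability at least $\frac12+\Delta$;*
- *if $\lambda_0(H)\ge\beta$, every strategy is accepted with probability at most $\frac12-\Delta$.*

*Questions have $\log_2(mn)+O(1)$ bits and answers have 8 bits. In the first case, the provers' state can be prepared in polynomial time from one copy of any state of energy at most $\alpha$, and their measurements take polynomial time.*

*Proof.* The game $G(H)$ has $O(mn)$ questions, each with at most $3\cdot64<2^8$ answers.

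For a given strategy, let $\eta$ be the rejection probability in (A). Let $q_{l,w}$ be the probability, given $l$, that the provers report a pair of the form $(u,h_w)$ in (B). The acceptance probability is
$$1-\frac p2-(1-p)\eta+\frac p4\,\mathcal E,\qquad\text{where }\ \mathcal E=\frac1m\sum_{l,w}\big(\mu-(-1)^w\gamma_l\big)q_{l,w}.\tag{1}$$

*Completeness.* Let $\psi$ have energy at most $\alpha$. Lemmas 5(a) and 4(a) give an efficient strategy with $\eta=0$ and $q_{l,w}=\|\Pi_{l,w}\psi\|^2/(64MN)$. Hence $\mathcal E\ge\delta/(128MN)$, and
$$\omega^*(G(H))\ge\omega_1:=1-\frac p2+\frac{p\delta}{512MN}.$$

*Soundness.* Suppose $\lambda_0(H)\ge\beta$, and fix any strategy. Let $\varepsilon_{l,t}^2$ be the rejection probability in (A) conditioned on $x=x_{l,t}$, so that $\sum_{l,t}\varepsilon_{l,t}^2=mn\eta$.

Apply Lemma 4(b). Each forbidden pair belongs to one of constantly many pairs of bases, so the resulting quantum-answer strategy satisfies the hypothesis of Lemma 5(b). Moreover, $\sum_u\|V_x(u)V_y(h_w)\xi\|^2=\|V_y(h_w)\xi\|^2$ when $u$ runs over a basis. The two lemmas therefore give a vector $\Xi$ with
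$$\big|\,8\sqrt{q_{l,w}}-\|\Pi_{l,w}\Xi\|\,\big|\le\kappa_l,\qquad \kappa_l=O\Big(\sum_t\varepsilon_{l,t}\Big).$$
In particular,
$$\big|\,64q_{l,w}-\|\Pi_{l,w}\Xi\|^2\big|\le2\kappa_l\|\Xi\|+\kappa_l^2 .$$
By Cauchy–Schwarz, $\kappa^2:=\frac1m\sum_l\kappa_l^2=O(n^2\eta)$. Using $|\mu\pm\gamma_l|\le2$ and $\delta\le2$, we get
$$
64\,\mathcal E\le\langle\Xi|(\mu-H)|\Xi\rangle+8\kappa\|\Xi\|+4\kappa^2
\le-\frac\delta2\|\Xi\|^2+8\kappa\|\Xi\|+4\kappa^2\le\frac{40\kappa^2}{\delta}.
$$
The last step maximizes over $\|\Xi\|$, so we need no lower bound on this norm.

Thus $\mathcal E\le c_0n^2\eta/\delta$ for a universal constant $c_0\ge1$. Choose $p=\delta/(4c_0n^2)\le\frac12$. Then $p\mathcal E/4\le(1-p)\eta$, and (1) gives
$$\omega^*(G(H))\le\omega_0:=1-\frac p2 .$$

To center the two values, the verifier plays $G(H)$ with probability $\frac12$, and otherwise accepts with probability $1-(\omega_0+\omega_1)/2$. This gives $\Delta=(\omega_1-\omega_0)/4$, which has the stated order because $M,N=O(mn)$. ∎

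**Corollary 7.** *Every problem in QMA has a one-round proof system with a classical verifier, two entangled provers, logarithmic questions, 8-bit answers and an inverse-polynomial gap. The honest provers run in quantum polynomial time given copies of a witness, and they need no witness for problems in BQP.*

*Proof.* Apply Theorem 6 to the Hamiltonian of Lemma 3. ∎

**Remark 8.** Sequential repetition, $O(k/\Delta^2)$ times with a majority vote, reduces the error to $2^{-k}$. The number of provers in Corollary 7 is optimal unless QMA equals BPP. Indeed, the value of a one-prover game with polynomially many questions and answers can be estimated to inverse-polynomial precision by sampling.

### 3.1 Proof of Lemma 4

*Proof of Lemma 4(a).* Besides their part of $\xi$, each prover holds a copy of $\mathcal K$, a flag with basis $\mathcal X\cup\mathcal Y\cup\{\star\}$, and a buffer $\mathbb C^{16}$. Write $|z,i\rangle$ for the flag and the buffer. The provers share
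$$
\frac{\Phi}{\sqrt M}\otimes\Big(|\star,0\rangle|\star,0\rangle\,\xi-4\sum_{x,i}|x,0\rangle|x,i\rangle\,V_x(i)\xi-4\sum_{y,i}|y,i\rangle|y,0\rangle\,V_y(i)\xi\Big).
$$
This unit vector is prepared from one copy of $\xi$, by applying $V_z$ controlled on the flags.

On $\mathrm{Check}(z,\mathcal S)$, a prover measures $\mathcal K$ in the basis $\mathcal S$. The prover also measures the flag, and replaces any value other than $\star$ and $z$ by $\circ$.

On $\mathrm{Read}(z,\mathcal B)$, the prover applies $V_z$ controlled on the flag being $\star$, with the output going to the buffer. The prover then measures the orthonormal family
$$e_{u,j}=\sqrt{\tfrac23}\,|z,0\rangle[u,j]+\sqrt{\tfrac13}\,|\star,u\rangle[0,0].$$
On $\mathrm{Probe}(z)$, the prover measures the orthonormal family
$$f_j=\sqrt{\tfrac23}\,|\star,0\rangle[0,j]+\tfrac1{4\sqrt3}\sum_i|z,i\rangle[i,0].$$
In both cases the orthogonal complement gives the answer $\bot$.

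The two flags always agree, and an outcome $s$ leaves the other copy of $\mathcal K$ in the state $s$. Hence (R1), (R2), (R3) and (R5) never reject. For the rules about $\bot$, the probabilities of the other answers add up to one, because $\frac23\sum_k\langle r_k|r_j\rangle^2=1$ and $3\cdot\frac13=1$.

In (R4), the component of the state along $e_{u,j}\otimes f_j$ is
$$\frac{\sqrt2\,\langle r_0|r_j\rangle}{24\sqrt M}\Big(V_z(u)-\sum_iu_iV_z(i)\Big)\xi=0 .$$

On two Read questions only the flag $\star$ contributes. The component along $e_{u,j}\otimes e_{u',j'}$ is $V_x(u)V_y(u')\xi/(24\sqrt M)$. Summing its squared norm over the nine pairs $(j,j')$ gives the claimed probability. ∎

For soundness we need the following consequence of the extremality of the trine measurement: after any outcome, the prover can restore the rest of the state. For an operator $E$ on $\mathcal K\otimes\mathcal H$ and $s\in\mathcal K$, let $E(s):\mathcal H\to\mathcal K\otimes\mathcal H$ be the map $\phi\mapsto E(s\otimes\phi)$. We view $\mathcal H$ as the first summand of $\widehat{\mathcal H}=\mathcal H\oplus(\mathcal K\otimes\mathcal H)$.

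**Lemma 9.** *Let $s_0,s_1,s_2\in\mathcal K$ be real unit vectors with sum zero, and let $\{E_0,E_1,E_2,E_\bot\}$ be a projective measurement on $\mathcal K\otimes\mathcal H$. There are isometries $U_j:\mathcal K\otimes\mathcal H\to\widehat{\mathcal H}$ with the following property.*

*Suppose that $\xi\in\mathcal H\otimes\mathcal H'$ satisfies, for every $j$, both $E_\bot(s_j)\xi\approx_\varepsilon0$ and $E_j(s)\xi\approx_\varepsilon0$ for all unit $s\perp s_j$. Then for all $j$ and all unit $s$,*
$$U_jE_j(s)\xi\approx_\varepsilon\sqrt{\tfrac23}\,\langle s_j|s\rangle\,\xi .$$

*Proof.* By symmetry we take $j=0$. Put $\lambda=\sqrt{2/3}$, $T=E_0(s_0)$, $s'=\frac23(s_0-s_2)$ and $s''=\frac23(s_0-s_1)$. Then
$$s'\perp s_1,\qquad s''\perp s_2,\qquad s'-s_0\perp s_0,\qquad s''-s_0\perp s_0,\qquad\langle s'|s''\rangle=\lambda^2 .$$
Completeness of the measurement gives
$$\lambda^2I=\sum_aE_a(s')^\dagger E_a(s'')=T^\dagger T+R_1^\dagger+R_2,$$
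where
$$
\begin{aligned}
R_1&=T^\dagger E_0(s'-s_0)+E_1(s'')^\dagger E_1(s'),\\
R_2&=E_0(s')^\dagger E_0(s''-s_0)+E_2(s')^\dagger E_2(s'')+E_\bot(s')^\dagger E_\bot(s'').
\end{aligned}
$$
Let $D=-(R_1+R_2)/(2\lambda)$. The right-hand factor of every term of $R_1$ and $R_2$ nearly annihilates $\xi$, so $D\xi\approx0$.

Taking Hermitian parts above gives $T^\dagger T=\lambda^2I+\lambda(D+D^\dagger)$, that is,
$$T^\dagger T+D^\dagger D=(\lambda I+D)^\dagger(\lambda I+D).$$
Hence $D\phi\oplus T\phi\mapsto(\lambda I+D)\phi\oplus0$ is a well-defined isometry between subspaces of $\widehat{\mathcal H}$. Extend it to a unitary, and let $U_0$ be the restriction of that unitary to the second summand. It does not depend on $\xi$.

Since $D\xi\approx0$, we have $U_0T\xi\approx(\lambda I+D)\xi\approx\lambda\xi$. The lemma follows because $E_0(s)\xi\approx\langle s_0|s\rangle T\xi$. ∎

*Proof of Lemma 4(b).* Fix $(x,y)$ and let $\varepsilon=\varepsilon_{xy}$. Every rejected pair of answers has amplitude $O(\varepsilon)$. The vector $\xi$ constructed below will not depend on $(x,y)$, and each $V_z$ will depend only on $z$.

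*Step 1: decomposing the state.* Apply Lemma 1 to the $s$-part of the measurements $\mathrm{Check}(\star,\mathcal S)$. Transport the whole strategy by $W_A\otimes W_B$, completing each measurement arbitrarily outside the range of the isometry. This changes no probabilities. Each prover now holds a copy of $\mathcal K$, and we write $\Pi^A_s$ and $\Pi^B_s$ for the projectors onto $s$ in the two copies.

Let $z\in\{x,y\}$. Let $A_{c,s}$ and $B_{c,s}$ be the projectors for $\mathrm{Check}(z,\mathcal S)$, with marginals $A_c,A_s,B_c,B_s$. For a projector $P$ of Alice and a projector $Q$ of Bob, $\|(P-Q)\Psi\|^2$ is the probability that their outcomes differ. So (R1) gives
$$A_{c,s}\Psi\approx B_{c,s}\Psi,\qquad A_s\Psi\approx\Pi^B_s\Psi,\qquad B_s\Psi\approx\Pi_s^A\Psi,\qquad A_c\Psi\approx B_c\Psi\approx\Psi_c,$$
for vectors $\Psi_c$ that do not depend on $\mathcal S$. We may define $\Psi_\star$ using a fixed question $\mathrm{Check}(\star,\mathcal S_0)$, so that it does not depend on $z$ either.

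It follows that
$$\Pi_s^B\Psi_c\approx A_cA_s\Psi\approx B_cB_s\Psi\approx\Pi^A_s\Psi_c$$
for every stabilizer vector $s$. Thus $\Psi_c$ is approximately fixed by the twelve commuting operators $X_i\otimes X_i$ and $Z_i\otimes Z_i$. Hence $\Psi_c\approx\Phi\otimes\xi_c$, where $\xi_c=\langle\Phi|\Psi_c$. Writing $\xi=\xi_\star$, we have
$$A_{c,s}\Psi\approx B_{c,s}\Psi\approx\tfrac18\,s\otimes s\otimes\xi_c,\qquad \Psi\approx\Phi\otimes(\xi+\xi_z+\xi_\circ).\tag{2}$$

*Step 2: the Read and Probe measurements.* Take $z=x$; the case $z=y$ is symmetric. Let $\{E_{u,j},E_\bot\}$ be Alice's measurement for $\mathrm{Read}(x,\mathcal B)$, and let $\{F_j,F_\bot\}$ be Bob's for $\mathrm{Probe}(x)$.

By (2), if (R2) rejects an answer $a$ together with $(c,s)$, then $E_a(s)\xi_c\approx0$. The same holds for (R3) and $F_a$. The orthogonal complement of a stabilizer vector has an orthonormal basis of stabilizer vectors, so these relations extend by linearity. For all unit $s$ we obtain
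$$E_{u,j}(s)\xi_\circ\approx0,\qquad E_{u,j}(s)\xi\approx\langle[0,0]|s\rangle\,E_{u,j}([0,0])\xi,\qquad E_\bot([0,0])\xi\approx0.\tag{3}$$

For each $u\in\mathcal B$, apply Lemma 9 to the three vectors $[u,j]$ and to $\xi_x$. Here we merge the answers $(u',j')$ with $u'\ne u$ into $\bot$. The hypotheses hold by (R2), since $[u,j]\perp[u',j']$. By (R3), Lemma 9 also applies to Bob's measurement, the vectors $[0,j]$ and $\xi$. We get isometries $U_{u,j}$ for Alice and $U'_j$ for Bob with
$$U_{u,j}E_{u,j}(s)\xi_x\approx\sqrt{\tfrac23}\,\langle[u,j]|s\rangle\,\xi_x,\qquad U'_jF_j(s)\xi\approx\sqrt{\tfrac23}\,\langle[0,j]|s\rangle\,\xi.\tag{4}$$

*Step 3: linearity.* Rule (R4), followed by (2), (3) and (4), gives
$$
\begin{aligned}
0\approx U_{u,j}U'_jE_{u,j}F_j\Psi&\approx\tfrac18\sum_kU_{u,j}E_{u,j}(k)\;U'_jF_j(k)\,(\xi+\xi_x)\\
&\approx\tfrac18\sqrt{\tfrac23}\,\Big(U_{u,j}E_{u,j}([0,j])\,\xi+U'_jF_j([u,j])\,\xi_x\Big),
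\end{aligned}
$$
where $k$ runs over the computational basis of $\mathcal K$. Define $L^{\mathcal B}_{u,j}=U_{u,j}E_{u,j}([0,0])$. By (3),
$$\langle r_0|r_j\rangle\,L^{\mathcal B}_{u,j}\xi\approx-U'_jF_j(u\otimes r_j)\,\xi_x .$$

The scalar on the left is $1$ or $-\frac12$. The right-hand side is linear in $u$ and does not depend on $\mathcal B$. Therefore, with $\mathcal B_0$ the computational basis,
$$L_{u,j}^{\mathcal B}\xi\approx\sum_iu_iL^{\mathcal B_0}_{i,j}\xi .\tag{5}$$

Now use the measurement for $\mathcal B_0$ to define
$$V_x=\sum_{i,j}|i\rangle\otimes|j\rangle\otimes L^{\mathcal B_0}_{i,j}+|0\rangle\otimes|\bot\rangle\otimes E_\bot([0,0]).$$
Its first tensor factor is the quantum answer. It is an isometry, because the $U_{i,j}$ are isometries and the measurement is complete. By (3) and (5), for every $\mathcal B$ and every $u\in\mathcal B$,
$$V_x(u)\xi\approx\sum_j|j\rangle\otimes L^{\mathcal B}_{u,j}\xi.\tag{6}$$
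Define $E'_{u',j'}$, $U'_{u',j'}$, $L'^{\mathcal B'}_{u',j'}$ and $V_y$ in the same way from Bob's measurements for $\mathrm{Read}(y,\mathcal B')$.

*Step 4: two Read questions.* Expand $E_{u,j}E'_{u',j'}\Psi$ using (2) with $z=x$. The term with $\xi_\circ$ has norm $O(\varepsilon)$ by (3), and so does the term with $\xi_x$, by (R5). Applying (3) for Bob to the remaining term gives
$$U_{u,j}U'_{u',j'}E_{u,j}E'_{u',j'}\Psi\approx\tfrac18\,L^{\mathcal B}_{u,j}L'^{\mathcal B'}_{u',j'}\xi .$$
By (6) for both provers,
$$8\sum_{j,j'}|j\rangle|j'\rangle\otimes U_{u,j}U'_{u',j'}E_{u,j}E'_{u',j'}\Psi\approx V_x(u)V_y(u')\xi .$$
The left-hand side has norm $8\sqrt{q_{x,y}^{\mathcal B,\mathcal B'}(u,u')}$. ∎

### 3.2 Proof of Lemma 5

*Proof of Lemma 5(a).* Each prover has a vertex register and $n$ one-qubit slots, and Bob also has a record qubit. Define
$$\psi_{0,t}=\psi\otimes|0\rangle,\qquad\psi_{l,t}=C_{l,t+1}\cdots C_{l,n}(\psi\otimes|0\rangle)\quad(l\ge1).$$
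In each $\psi_{l,t}$, including the case $l=0$, we place qubits $1,\dots,t$ and the record with Bob, and the other qubits with Alice. Unused slots contain $|0\rangle$. The shared state is
$$\xi=\frac1{\sqrt N}\sum_{l,t}|l,t\rangle_A|l,t\rangle_B\,\psi_{l,t}.$$
It is prepared from one copy of $\psi$ by gates controlled on $(l,t)$.

Both provers act coherently, controlled on their vertex register. If no answer names their vertex, they output $1111$ and do nothing else. Otherwise they reset the vertex register to $(0,0)$ and fill in an answer, initially $0000$, as follows.

- On $x_{l,t}$, Alice writes the first two bits of the strings that name her vertex. If the first bit is $0$, she applies $C_{l,t+1}\cdots C_{l,n}$ with the fourth answer qubit as the record. If the second bit is $0$, she swaps slot $t$ with the third answer qubit.
- At the tail of his edge, Bob outputs $\tau$. At the head, he sets the first bit to $1$. He then swaps the second answer qubit with slot $t$ if the edge is $y_t$, and with the record if it is $y_{l,t}$.

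These maps are isometries, since the answer determines which vertex was erased. The pairs in (F1) never occur because the vertex registers agree. The pairs in (F3) never occur because the product of gates is empty when $t=n$.

For (F2), we compare $V_x(u^-)V_y(\tau)\xi$ with $V_x(u^+)V_y(h)\xi$. In the three rows of the table, and up to registers that have been reset, both vectors equal $N^{-1/2}$ times
$$\langle v|_t\langle w|_{\mathrm{rec}}\,\psi_{l,t},\qquad \langle w|_{\mathrm{rec}}\,\psi_{l,t},\qquad\langle\tilde v|_t\langle w|_{\mathrm{rec}}\,\psi_{l,t-1},$$
respectively. The cross terms $V_x(u^-)V_y(h)\xi$ and $V_x(u^+)V_y(\tau)\xi$ vanish by (F1). So the amplitude of each pair in (F2) is zero.

Finally, $V_{y_{l,0}}(h_w)\xi$ has the norm of $N^{-1/2}\langle w|_{\mathrm{rec}}\psi_{l,0}$. The last claim then follows from
$$C_{l,1}\cdots C_{l,n}=\Pi_{l,0}\otimes I+\Pi_{l,1}\otimes X.\tag{7}$$
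∎

*Proof of Lemma 5(b).* Take $\mathcal H'_A=\mathcal H_A$ and $\mathcal H'_B=\mathcal H_B$. We introduce qubits $\mathsf Q_1,\dots,\mathsf Q_n$ and $\mathsf R$ to receive the data in the answers.

For an edge $y$, let
$$B_y^-=V_y(\tau),\qquad B_y^+=\sum_w|w\rangle\otimes V_y(h_w).$$
The output qubit of $B_y^+$ is $\mathsf Q_t$ if $y=y_t$, and $\mathsf R$ otherwise. For a fixed $x=x_{l,t}$, let
$$
\begin{aligned}
A_{00}&=\sum_{v,w}|v\rangle_{\mathsf Q_t}|w\rangle_{\mathsf R}\otimes V_x(00vw),& A_{01}&=\sum_w|w\rangle_{\mathsf R}\otimes V_x(010w),\\
A_{10}&=\sum_v|v\rangle_{\mathsf Q_t}\otimes V_x(10v0),& A_{11}&=V_x(1100).
\end{aligned}
$$
For each of these maps $T$, fix a polar decomposition $T=\tilde T|T|$ with $\tilde T$ an isometry. The maps $\tilde B^-_y$ and $\tilde A_{11}$ are unitary. Define
$$b_t=(\tilde B^-_{y_t})^\dagger\tilde B^+_{y_t},\qquad a_{l,t}=\tilde A_{11}^\dagger\tilde A_{10},\qquad\zeta_{l,t}=(\tilde B^-_{y_{l,t}})^\dagger B^+_{y_{l,t}}\xi .$$
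Both $b_t$ and $a_{l,t}$ are isometries that output $\mathsf Q_t$. The first acts on Bob's space and does not depend on $l$, and the second acts on Alice's space. Our vector is
$$\Xi=b_1b_2\cdots b_n\chi,\qquad\text{where }\chi=|B^+_{y_n}|\,\xi .$$

*One step.* Here $\approx$ means $\approx_{\varepsilon_{l,t}}$. Let $y$ be adjacent to $x_{l,t}$. Let $A$ and $B$ be the maps of Alice and Bob that correspond to the same endpoint of $y$, and put $E=A^\dagger A$ and $F=B^\dagger B$. By (F1),
$$\langle\xi|E(I-F)+(I-E)F|\xi\rangle=O(\varepsilon_{l,t}^2).$$
The operators $E$ and $F$ commute, and $e(1-\sqrt f)^2\le e(1-f)$ for $e,f\in[0,1]$. Therefore
$$|A|\,\xi\approx|A||B|\,\xi\approx|B|\,\xi.\tag{8}$$

By (F1), the cross terms in each pair of (F2) have norm $O(\varepsilon_{l,t})$. Hence $V_x(u^-)V_y(\tau)\xi\approx V_x(u^+)V_y(h)\xi$. Collecting these relations over $v$ and $w$, the three rows of the table give
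$$
\begin{aligned}
A_{00}B^-_{y_t}\xi&\approx A_{01}B^+_{y_t}\xi,\\
A_{01}B^-_{y_{l,t}}\xi&\approx A_{11}B^+_{y_{l,t}}\xi,\\
C_{l,t}A_{00}B^-_{y_{l,t-1}}\xi&\approx A_{10}B^+_{y_{l,t-1}}\xi,
\end{aligned}
$$
where $C_{l,t}$ acts on $\mathsf Q_t$ and $\mathsf R$. In each line, use (8) and apply the corresponding unitary $(\tilde B_y^-)^\dagger$. This yields
$$A_{00}\xi\approx b_tA_{01}\xi,\qquad A_{01}\xi\approx\tilde A_{11}\zeta_{l,t},\qquad C_{l,t}A_{00}\xi\approx\tilde A_{10}\zeta_{l,t-1}.\tag{9}$$
Substituting the first two relations into the third and applying $\tilde A_{11}^\dagger$, we obtain
$$C_{l,t}\,b_t\,\zeta_{l,t}\approx a_{l,t}\,\zeta_{l,t-1}.\tag{10}$$

*All steps.* Put $\varepsilon=\sum_t\varepsilon_{l,t}$. For $t'<t$, the map $a_{l,t}$ commutes with $C_{l,t'}b_{t'}$, since they act on different registers. All these maps are isometries, so the errors add when we apply (10) for $t=n,\dots,1$:
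$$C_{l,1}\cdots C_{l,n}\,b_1\cdots b_n\,\zeta_{l,n}\approx_\varepsilon a_{l,n}\cdots a_{l,1}\,\zeta_{l,0}.\tag{11}$$

For the question $x_{l,n}$, let $a=\tilde A_{11}^\dagger\tilde A_{01}$. It is an isometry on Alice's side that outputs $\mathsf R$. By (8) and the middle relation in (9),
$$\zeta_{l,n}\approx_\varepsilon\tilde A_{11}^\dagger A_{01}\xi\approx_\varepsilon a\chi .$$
Rule (F3) then gives $\langle1|_{\mathsf R}\,a\chi\approx_\varepsilon0$, and hence $\langle 1|_{\mathsf R}\,a\,\Xi\approx_\varepsilon0$.

With (7), relation (11) becomes
$$(\Pi_{l,0}\otimes I+\Pi_{l,1}\otimes X)\,a\,\Xi\approx_\varepsilon a_{l,n}\cdots a_{l,1}\,\zeta_{l,0}.$$
Apply $\langle w|_{\mathsf R}$ to both sides and take norms. Since $\langle 1|_{\mathsf R}\,a\,\Xi\approx_\varepsilon0$, the left-hand side gives $\|\Pi_{l,w}\,a\,\Xi\|=\|\Pi_{l,w}\Xi\|$ up to $O(\varepsilon)$. The right-hand side gives $\|\langle w|_{\mathsf R}\,\zeta_{l,0}\|=\|V_{y_{l,0}}(h_w)\xi\|$. ∎

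## A Self-testing stabilizer measurements

*Proof of Lemma 1.* For $P\in\mathcal P_6$ diagonal in $\mathcal S$, define the binary observable
$$A^{\mathcal S}(P)=\sum_s\langle s|P|s\rangle A_s^{\mathcal S},$$
and define $B^{\mathcal S}(P)$ in the same way. Eigenvectors of $P$ with different eigenvalues are orthogonal. So the hypothesis gives $A^{\mathcal S}(P)\Psi\approx B^{\mathcal S'}(P)\Psi$ whenever both sides are defined.

For polynomials $T,T'$ of bounded size in Alice's observables, write $T\sim T'$ if $T\Psi\approx T'\Psi$. This relation is preserved by left multiplication by an observable. It is also preserved by right multiplication, since the new factor can be moved to Bob's side.

We have $A^{\mathcal S}(P)\sim A^{\mathcal S'}(P)$, so we fix one basis for each $P$ and write $A(P)$. Commuting $P,Q\in\mathcal P_6$ share a basis, so $A(P)A(Q)\sim A(PQ)$. Also $A(-P)\sim-A(P)$.

For $i\ne k$, both sides of the Magic Square identity
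$$(X_kX_i)(Z_kZ_i)=-(X_kZ_i)(Z_kX_i)$$
are, up to sign, products of two commuting elements of $\mathcal P_6$. Therefore
$$A(X_k)A(X_i)A(Z_k)A(Z_i)\sim-A(X_k)A(Z_i)A(Z_k)A(X_i).$$
Moving $A(Z_k)$ to the left and cancelling gives $A(X_i)A(Z_i)\sim-A(Z_i)A(X_i)$. It follows that, for all $a,b\in\{0,1\}^6$,
$$A(Z^b)A(X^a)\sim(-1)^{a\cdot b}A(X^a)A(Z^b).$$

Let $\{A_a\}$ be Alice's measurement for the computational basis, and define the isometry
$$W_A=\sum_a|a\rangle\otimes A(X^a)A_a .$$
Since $A_a\sim\frac1{64}\sum_b(-1)^{a\cdot b}A(Z^b)$, we have
$$A_aA(X^c)\sim A(X^c)A_{a\oplus c},\qquad A_aA(Z^b)\sim(-1)^{a\cdot b}A_a .$$
Hence $W_AA(X^c)\sim X^cW_A$ and $W_AA(Z^b)\sim Z^bW_A$, entry by entry.

Each $P\in\mathcal P_6$ is $\pm X^cZ^b$ with commuting factors, so $W_AA(P)\Psi\approx PW_A\Psi$. Averaging over the 64 elements $P$ with $Ps=s$ gives $W_AA_s^{\mathcal S}\Psi\approx|s\rangle\langle s|W_A\Psi$. The argument for Bob is the same. ∎
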